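\documentclass[12pt]{amsart}
\usepackage{amssymb,mathrsfs,stmaryrd}
\usepackage[centering,text={15.5cm,23cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shR}{\mathcal{R}}
\newcommand{\shX}{\mathcal{X}}
\newcommand{\fob}{\mathfrak{b}}
\newcommand{\fop}{\mathfrak{p}}
\newcommand{\fou}{\mathfrak{u}}
\newcommand{\tpi}{2\pi\sqrt{-1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}{\underline}
\newcommand{\lra}{\longrightarrow}
\newcommand{\trop}{\mathrm{trop}}
\DeclareMathOperator{\dlog}{dlog}
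\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ct}{ct}

\begin{document}

\title[Period integrals via a cut torus]
{Period integrals over tropical cycles via Stokes' theorem on a cut torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the formula of Ruddat and Siebert for the periods of a
toric degeneration over cycles coming from tropical $1$-cycles. Stokes' theorem
on a real torus, cut open along the kernel of a character, turns the period into
a sum of constant terms of logarithms of transition functions. These can be read
off from the wall structure.

The same argument covers finite order deformations and analytic families, in
any dimension and over a possibly non-reduced parameter space.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

%==================================================================
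\section{Introduction}

The simplest period is the integral of $dz/z$ on an elliptic curve. Suppose the
curve is assembled from annuli, with each coordinate a constant multiple of the
next. Then the exponential of the period over a loop through all the annuli is
the product of these constants. Indeed, $\log z$ is a primitive along each piece
of the loop, and only its jumps remain in the sum.

Ruddat and Siebert found an equally explicit formula in all dimensions, for the
degenerations built from wall structures in \cite{GS},\cite{GHS}. It is the main
result of their paper (\cite{RS}, Theorem~1.7), and they deduce from it that the
canonical families of \cite{GS} are analytic and have trivial mirror map. Their
proof divides the cycle into chains of several kinds and integrates over each.
The purpose of this paper is to show that the argument for elliptic curves
generalizes, so that again only the transition functions have to be looked at.

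We take from \cite{RS} the definitions needed to state the theorem, which we now
recall, but none of the steps of its proof.

\subsection{Families from wall structures}
\label{Par: families}
Let $B$ be an oriented polyhedral affine pseudo-manifold of dimension $n$.
Maximal cells are denoted $\sigma$, cells of codimension one $\rho$, and their
lattices of integral tangent vectors $\Lambda_\sigma$, $\Lambda_\rho$. Let $A$
be a finitely generated $\CC$-algebra and $A_k=A[t]/(t^{k+1})$. A multivalued
piecewise affine function $\varphi$, gluing data $s$ and a wall structure
consistent in codimensions zero and one define a scheme $X_k^\circ$ over $A_k$
(\cite{GHS}; \cite{RS}, \S1.1). We discard $\partial B$ and the corresponding
divisor. Then $X_k^\circ$ is covered by two kinds of charts.

\subsubsection{Chambers}
A chamber $\fou\subseteq\sigma$ has the chart $\Spec A_k[\Lambda_\sigma]$, with
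monomials $z_\fou^m$. All chambers of $\sigma$ give the same open subset of
$X_k^\circ$. Their coordinates are related by compositions of wall crossings
\begin{equation}
\label{Eqn: wall}
z_\fou^m=f_\fop^{\langle\check d_\fop,m\rangle}z_{\fou'}^m,\qquad
f_\fop=1+c\,t^\ell z_\fou^{m_\fop}.
\end{equation}
Here $c\in A$, $\ell>0$, the vector $m_\fop\neq0$ is tangent to the wall $\fop$,
and $\check d_\fop$ is a primitive normal.\footnote{The condition $m_\fop\ne0$
is the requirement in \cite{RS}, \S1.1.3, that $\log f_\fop$ contain no pure
powers of $t$.}

\subsubsection{Slabs}
A slab $\fob$ lies in a cell $\ul\rho$ of the barycentric subdivision of some
$\rho=\sigma\cap\sigma'$. Its chart is
\[
\Spec A_k[\Lambda_\rho][Z_+,Z_-]/(Z_+Z_--f_\fob t^\kappa),
\]
with $f_\fob\in A[\Lambda_\rho][t]$ and $\kappa>0$ the kink of $\varphi$ along
$\ul\rho$. We write $y^m$ for the monomials of $A_k[\Lambda_\rho]$. The adjacent
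chambers $\fou\subseteq\sigma$, $\fou'\subseteq\sigma'$ are attached by
\begin{equation}
\label{Eqn: slab}
Z_+^dy^m=s_{\sigma\ul\rho}(d\zeta+m)\,z_\fou^{d\zeta+m},\qquad
Z_-^dy^m=s_{\sigma'\ul\rho}(d\zeta'+m)\,z_{\fou'}^{d\zeta'+m}
\end{equation}
for $d\in\ZZ$, $m\in\Lambda_\rho$. Here $\Lambda_\sigma=\ZZ\zeta\oplus
\Lambda_\rho$ with $\zeta$ pointing into $\sigma$, and $s_{\sigma\ul\rho}\in
\Hom(\Lambda_\sigma,A^\times)$ is part of the gluing data; likewise for
$\sigma'$.

Let $Z$ be the zero set of the slab functions on the double locus. Where
$f_\fob$ is invertible, put
\[
z=Z_+,\quad w=Z_-/f_\fob,\qquad\text{so that}\quad zw=t^\kappa.
\]
As in \cite{RS}, we regard $X_k^\circ\setminus Z$ as a log smooth space over
$A_k$, with log structure generated on such a chart by $z,w,t$ subject to this
relation. The canonical relative $n$-form is $\Omega=\dlog z_\fou^{e_1}\wedge
\ldots\wedge\dlog z_\fou^{e_n}$, for any chamber and any oriented basis of
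$\Lambda_\sigma$. On a slab chart,
\begin{equation}
\label{Eqn: omega}
\Omega=\dlog z\wedge\omega=\dlog(1/w)\wedge\omega,\qquad
\omega=\pm\dlog y_1\wedge\ldots\wedge\dlog y_{n-1}.
\end{equation}

\subsection{Cycles from tropical $1$-cycles}
\label{Par: cycles}
Fix a closed point $a\in\Spec A$ and let $X_0$ be the fiber of $X_k^\circ$ over
$(a,0)$. Let $\mu:X_0\to B$ be a degenerate momentum map. On the component
belonging to $\sigma$, its fibers are the orbits of $T=\Hom(\Lambda_\sigma,
U(1))$. For $x\in\fob\setminus\mu(Z)$ in the interior of $\rho$ there is a unique
$m_x\in\Lambda_\rho$ such that $y^{-m_x}f_\fob$ has a logarithm on
$\mu^{-1}(x)$. Parallel transport through $x$ is the orientation preserving
isomorphism
\begin{equation}
\label{Eqn: transport}
\Lambda_\sigma\lra\Lambda_{\sigma'},\qquad
\xi=d\zeta+m\longmapsto\xi'=d(m_x-\zeta')+m.
\end{equation}
This defines a local system $\Lambda$ on the complement of $\mu(Z)$ and the
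$(n-2)$-skeleton of $B$.

A \emph{tropical $1$-cycle} $\beta_\trop$ is a finite oriented graph mapping to
this complement, with a section $\xi_e\ne0$ of $\Lambda$ along each edge $e$,
such that
\begin{equation}
\label{Eqn: balancing}
\sum\nolimits_{e\ni v}\eps_{e,v}\,\xi_e=0
\end{equation}
at each vertex $v$. We take $\eps_{e,v}=1$ if $e$ leaves $v$ and $\eps_{e,v}=-1$
if $e$ enters $v$. The definitions below presuppose, as in \cite{RS}, that the
graph is transverse to the slabs. That is, it meets the $(n-1)$-skeleton only in
bivalent vertices interior to slabs, where an incoming edge $e\subset\sigma$
continues as an outgoing edge $e'\subset\sigma'$. We call these vertices
\emph{crossings}.

For $\xi\neq0$ let $K_\xi=\{\theta\in T\mid\theta^\xi=1\}$. Orient $K_\xi$ so
that the direction of increasing $\arg\theta^\xi$, followed by the orientation
of $K_\xi$, gives the orientation of $T$. Write $K_e=K_{\xi_e}$ and choose a
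section $S$ of $\mu$ along the graph. The \emph{associated $n$-cycle} on $X_0$ is
\[
\beta=\sum\nolimits_e\beta_e+\sum\nolimits_v\Gamma_v,\qquad
\beta_e:e\times K_e\lra X_0,\quad(x,\theta)\longmapsto\theta\cdot S(x),
\]
where the $\Gamma_v$ are any chains in the fibers $\mu^{-1}(v)$ that make
$\partial\beta=0$.

\subsection{Statement of the main result}
At a crossing $v$, let $\kappa_v$ be the kink and write $\xi_e=d_v\zeta+m$. The
\emph{complex Ronkin function} $\shR(y^{-m_v}f_\fob,v)$ is the average of
$\log(y^{-m_v}f_\fob)$ over $\mu^{-1}(v)$. In other words, it is the constant
term of the Laurent expansion in $y$ valid near this torus. It is holomorphic on
the base near $(a,0)$ and is defined modulo $\tpi\,\ZZ$. With $v$ running over
the crossings, put (\cite{RS}, \S1.3 and \S3.6)
\begin{gather*}
\langle c_1(\varphi),\beta_\trop\rangle=\sum_v\kappa_vd_v,\qquad
\langle s,\beta_\trop\rangle=\prod_v
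\frac{s_{\sigma'\ul\rho}(\xi_{e'})}{s_{\sigma\ul\rho}(\xi_e)},\\
\shR(\beta_\trop)=\sum_vd_v\,\shR(y^{-m_v}f_\fob,v).
\end{gather*}

Let $\hat A$ be the completion of $A$ at $a$ and $\hat A_k=\hat A[t]/(t^{k+1})$.
The \emph{finite order period} $\int_\beta\Omega$ of \cite{RS} is an expression
$g\log t+h$ with $g,h\in\hat A_k$. Its definition is recalled in
Construction~\ref{Constr: period}.

\begin{theorem}[\cite{RS}, Theorem~1.7]
\label{Thm: main}
Let $\beta$ be a cycle associated to a tropical $1$-cycle $\beta_\trop$.

\emph{(a)} Modulo $(\tpi)^n\ZZ$, the finite order period $\int_\beta\Omega$ is
independent of all choices, and
\begin{equation}
\label{Eqn: main}
\exp\bigg(\frac1{(\tpi)^{n-1}}\int_\beta\Omega\bigg)
=\exp\big(\shR(\beta_\trop)\big)\cdot\langle s,\beta_\trop\rangle\cdot
t^{\langle c_1(\varphi),\beta_\trop\rangle}
\end{equation}
up to a factor in $\exp\big(t^{k+1}\hat A\llbracket t\rrbracket\big)$.

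\emph{(b)} Let $U$ be an analytic neighborhood of $a$ and $\DD$ a disk. Let
$\shX\to U\times\DD$ be a flat analytic family with a relative logarithmic
$n$-form $\tilde\Omega$, whose reduction modulo $t^{k+1}$ is $(X_k^\circ,
\Omega)$. Let $\beta_\lambda$, $\lambda\in U\times(\DD\setminus\RR_{<0})$, be a
continuous extension of $\beta$ to the fibers. Then near $(a,0)$ and for
$t\neq0$,
\[
\int_{\beta_\lambda}\tilde\Omega=\tilde g\log t+\tilde h,
\]
with $\tilde g,\tilde h$ holomorphic at $(a,0)$. The reduction of this
expression modulo $t^{k+1}$ equals $\int_\beta\Omega$ modulo $(\tpi)^n\ZZ$. If
$\tilde\Omega$ has period $(\tpi)^n$ on the vanishing cycles, then
\eqref{Eqn: main} holds for $\int_{\beta_\lambda}\tilde\Omega$, up to the
exponential of a holomorphic multiple of $t^{k+1}$.
\end{theorem}

A continuous extension is a deformation of the map from a polyhedron that
parametrizes $\beta$. The vanishing cycles are the deformations of the general
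fibers of $\mu$.

\begin{remark}
As in \cite{RS}, Appendix~A, the reduction in (b) is identified with $X_k^\circ$
as a fine log space over the base, away from $Z$. This is necessary. For
$k\ge1$, multiplying one slab function of a Tate curve by $1+t^k$ does not change
the scheme $X_k^\circ$, but it multiplies the exponentiated period by
$(1+t^k)^{\pm1}$.
\end{remark}

\subsection{Method of proof}
Cut $\beta$ once over each edge. Each piece then belongs to a vertex and lies in
a single chart. Lemma~\ref{Lem: cut} expresses the integral over a piece as a
sum of terms, one for each cut. Every cut occurs twice, with opposite signs. The
difference of its two terms is the constant term of $\log g_e$, where $g_e$ is
the ratio of the monomials with exponent $\xi_e$ in the two charts. Now
\eqref{Eqn: wall} and \eqref{Eqn: slab} give the formula.

This one lemma replaces the five computations in \cite{RS}, \S\S3.1--3.5,
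including the reduction to trivalent vertices and the lemma on interlacing roots
of unity. It also gives part (b) directly, without a term by term comparison with
the finite order integral. Since it applies to any chain with the right
boundary, we do not need the normal form for $\beta_\trop$ or the slab add-ins
of \cite{RS}, Assumption~2.5 and Lemma~2.7. Apart from elementary topology, the
only outside input is the existence of Stein neighborhoods together with
Cartan's Theorem~B, used to lift charts in part (b).

Section~\ref{Sect: cut} proves the lemma and Section~\ref{Sect: periods} the
theorem. Appendix~\ref{Sect: appendix} checks that the finite order period does
not depend on choices.

\subsection{Relation to other works}
Theorem~\ref{Thm: main}, the cycles and the notion of finite order period are
due to Ruddat and Siebert \cite{RS}, with a first version in \cite{RS14}. We
know of no other proof. The formula has been applied in \cite{Ru},\cite{LZ}.
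Periods over other cycles are computed tropically in
\cite{AGIS},\cite{Ya},\cite{vGS}.

The idea that these periods are governed by constant terms of logarithms of
transition functions goes back to Kontsevich and Soibelman. In the
non-archimedean setting they use such constant terms to define a $K$-affine
structure, and they conjecture that it computes the periods (\cite{KS}, \S7,
Conjecture~10). Karwa and Lai prove this for a class of log Calabi-Yau surfaces
\cite{KL}.

Cutting a manifold to make a logarithm single-valued and then applying Stokes'
theorem is the classical proof of the reciprocity laws on a Riemann surface.
Terms like those in Lemma~\ref{Lem: cut} are familiar from products of
differential characters \cite{CS} and from regulator currents \cite{KLM}.
Replacing $zw=t^\kappa$ by $zw=1$ to extract the finite part of a period, as we
do in \S\ref{Par: finite order}, is a form of regularization by tangential base
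points, see \cite{DPP}.

%==================================================================
\section{Integration in a toric domain}
\label{Sect: cut}

Chains have integral coefficients, are taken piecewise smooth whenever we
integrate, and are identified with their subdivisions.

\subsection{Points with values in an Artinian ring}
\label{Par: R-points}
Let $R$ be a finite-dimensional local $\CC$-algebra. It will carry the
nilpotents in $t$ and in $A$; nothing essential is lost in this section by
thinking of $R=\CC$.

For a complex space $X$ that is smooth of relative dimension $n$ over $R$, let
$X(R)$ be the set of sections of $X\to\Spec R$. In local coordinates, $X(R)$
consists of the points of $R^n$ whose residue lies in a given open subset of
$\CC^n$. Thus $X(R)$ is a manifold, and $X(R)\to X_{\mathrm{red}}$ is a fiber
bundle with contractible fibers. In particular, a chain in $X_{\mathrm{red}}$
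lifts to $X(R)$, with boundary any prescribed cycle that lifts its boundary. Two
such lifts are homologous.

Holomorphic functions on $X$ are evaluated on $X(R)$ by their Taylor series. In
this way relative holomorphic forms become smooth $R$-valued forms on $X(R)$,
compatibly with $d$, $\wedge$ and pull-back. There are no non-zero relative
$(n+1)$-forms, so for every relative $n$-form $\Omega$ and every unit $u$,
\begin{equation}
\label{Eqn: top degree}
d\Omega=0,\qquad\dlog u\wedge\Omega=0\qquad\text{on }X(R).
\end{equation}
For a smooth family over a complex space, the value of a period at an $R$-valued
point of the base is the integral over a lifted cycle. A holomorphic function on
the base is determined by its values at all such points.

\subsection{Cutting a torus}
Let $\Lambda$ be an oriented lattice of rank $n$ and $T=\Hom(\Lambda,U(1))$.
Write $z^\xi$ for the monomials on $\Hom(\Lambda,R^\times)$. A \emph{toric
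domain} is the preimage $M\subseteq\Hom(\Lambda,R^\times)$ of a non-empty convex
open subset of $\Hom(\Lambda,\RR)$ under the logarithm of the absolute value of
the residue. The group $H_n(M,\ZZ)$ is generated by the class $\alpha$ of a
$T$-orbit. A \emph{torus in $M$} is a smooth map $F:T\to M$ homotopic to an
orbit map. Equivalently,
\[
F(\theta)=\theta\cdot\exp h(\theta)\qquad
\text{for a smooth map }h:T\to\Hom(\Lambda,R).
\]
For $\xi\in\Lambda\setminus\{0\}$ define the sawtooth function $\{\xi\}:T\to
[0,1)$ by $\theta^\xi=\exp\big(\tpi\,\{\xi\}(\theta)\big)$. Given a relative
holomorphic $n$-form $\Omega$ on $M$, put
\[
L(F,\xi)=\int_T\big(\tpi\,\{\xi\}+\langle h,\xi\rangle\big)\,F^*\Omega.
\]
The factor in parentheses is a branch of $\log F^*z^\xi$, cut along $K_\xi$.
Another choice of $h$ changes $L(F,\xi)$ by an integral multiple of
$\tpi\int_\alpha\Omega$.

\begin{lemma}
\label{Lem: cut}
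Let $F_j$ be finitely many tori in $M$, and let $\xi_j\in\Lambda\setminus\{0\}$
and $\eps_j=\pm1$ satisfy $\sum\eps_j\xi_j=0$. If $c$ is an $n$-chain in $M$
with $\partial c=\sum\eps_jF_j(K_{\xi_j})$, then
\[
\tpi\int_c\Omega\equiv\sum_j\eps_jL(F_j,\xi_j)
\quad\mod\ \ZZ\cdot\tpi\int_\alpha\Omega.
\]
\end{lemma}

\begin{proof}
\emph{Step I: Moving a torus.}
Let $F=\theta\exp h$ and $F'=\theta\exp h'$ be tori in $M$. By convexity,
$h_\tau=(1-\tau)h+\tau h'$ defines a homotopy $H:[0,1]\times T\to M$ from $F$ to
$F'$. Cutting $T$ along $K_\xi$ gives the compact oriented manifold
\[
P=\big\{(\theta,r)\in T\times[0,1]\,\big|\,\theta^\xi=e^{\tpi\,r}\big\},\qquad
\partial P=K_\xi\times\{1\}-K_\xi\times\{0\}.
\]
On $[0,1]\times P$ the function $\ell=\tpi\,r+\langle h_\tau,\xi\rangle$ is a
smooth logarithm of $H^*z^\xi$. By \eqref{Eqn: top degree} the form $\ell\cdot
H^*\Omega$ is closed. The values of $\ell$ on the two sides of the cut differ by
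$\tpi$, so Stokes' theorem gives
\[
L(F',\xi)-L(F,\xi)=\tpi\int_{[0,1]\times K_\xi}H^*\Omega.
\]
The cylinder $H([0,1]\times K_\xi)$ has boundary $F'(K_\xi)-F(K_\xi)$. Hence if
we move $F_j$ and add $\eps_j$ times the cylinder to $c$, both sides of the
asserted congruence change by the same amount. We may therefore assume that all
$F_j$ are equal to one torus $F=\theta\exp h$.

\emph{Step II: A single torus.}
Since $\sum\eps_j\xi_j=0$, the function $\nu=\sum\eps_j\{\xi_j\}$ takes integer
values. It is constant on each component of $T\setminus\bigcup K_{\xi_j}$, so we
can view it as an $n$-chain on $T$. The function $\{\xi_j\}$ drops by $1$ when
$K_{\xi_j}$ is crossed in the positive direction. Thus $\partial\nu=\sum\eps_j
K_{\xi_j}$, and $c-F(\nu)$ is a cycle, homologous to an integral multiple of
$\alpha$. Finally, $\sum\eps_j\langle h,\xi_j\rangle=0$ gives
\[
\sum_j\eps_jL(F,\xi_j)=\tpi\int_T\nu\cdot F^*\Omega=\tpi\int_{F(\nu)}\Omega.
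\qedhere
\]
\end{proof}

\begin{remark}
Each sawtooth has average $1/2$, so the normalized volume of $\nu$ is
$\sum\eps_j/2$. This explains the half-integers in \cite{RS}, Lemma~3.3. We will
not need their value.
\end{remark}

%==================================================================
\section{Evaluation of the periods}
\label{Sect: periods}

It suffices to prove part (a) over each Artinian quotient $R$ of $\hat A_k$,
since an ambiguity in $(\tpi)^n\ZZ$ is detected in the residue field. Fix such an
$R$ and let $X$ be the analytic log space obtained from $X_k^\circ\setminus Z$ by
base change to $R$. For an open subset $W\subseteq X_0\setminus Z$ we write
$W(R)$ for the manifold of sections of $X$ through smooth points of $W$. In
particular, $X(R)$ is a disjoint union of copies of $(R^\times)^n$, one for each
maximal cell, and all periods of $\Omega$ on $X(R)$ lie in $(\tpi)^n\ZZ$.

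\subsection{One chart for each vertex}
\label{Par: charts}
Subdivide the graph so that each edge has two distinct endpoints, at most one of
which is a crossing. To each vertex $v$ we attach an open set $W_v\subset X_0$, a
toric domain $M_v$ and a map $u_v:W_v(R)\to M_v$, given by units $u_v^\xi$ for
$\xi\in\Lambda_v$.

If $v$ lies in the interior of $\sigma$, let $W_v$ be the big torus of the
corresponding component. Choose any chamber $\fou\subseteq\sigma$, and put
$u_v^\xi=z_\fou^\xi$ and $M_v=\Hom(\Lambda_\sigma,R^\times)$.

If $v$ is a crossing, choose a toric domain $V\subset\Hom(\Lambda_\rho,\CC^*)$
around $\mu^{-1}(v)$ on which $f_\fob|_{X_0}$ has no zeros. Then $y^{-m_v}f_\fob$
has a logarithm over $V$. Let $W_v=\{zw=0\}\times V$. Its smooth locus consists
of $W_v^+=\{z\ne0\}$ on the incoming side and $W_v^-=\{w\ne0\}$ on the outgoing
side. Put $M_v=R^\times\times V(R)$ and
\[
u_v=(z,y)\ \text{ on }W_v^+,\qquad u_v=(1/w,y)\ \text{ on }W_v^-.
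\]
For $\xi=d\zeta+m$ with parallel transport $\xi'$, equations \eqref{Eqn: slab}
and \eqref{Eqn: transport} give
\begin{equation}
\label{Eqn: u at crossing}
u_v^\xi=\begin{cases}
z^dy^m=s_{\sigma\ul\rho}(\xi)\,z_\fou^\xi&\text{on }W_v^+,\\[.5ex]
w^{-d}y^m=s_{\sigma'\ul\rho}(\xi')\,(y^{-m_v}f_\fob)^d\,z_{\fou'}^{\xi'}
&\text{on }W_v^-.
\end{cases}
\end{equation}
For both kinds of vertices, $u_v$ pulls the standard form on $M_v$ back to
$\Omega$, see \eqref{Eqn: omega}. We denote the standard form by $\Omega$ as
well.

Now choose an interior point $x_e$ on each edge $e$, close to the crossing if $e$
has one, and let $F_e:T\to X_0$ be the orbit map of $S(x_e)$. Cutting $\beta$
over the points $x_e$ gives
\begin{equation}
\label{Eqn: decomposition}
\beta=\sum_vc_v,\qquad c_v\text{ a chain in }W_v,\qquad
\partial c_v=\sum_{e\ni v}\eps_{e,v}F_e(K_e).
\end{equation}
Fix smooth lifts $\tilde F_e:T\to X(R)$. For $v\in e$, the composition
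$u_v\circ\tilde F_e$ is a torus in $M_v$. At a crossing this follows from
\eqref{Eqn: u at crossing}, because $y^{-m_v}f_\fob$ has a logarithm.

\subsection{Constant terms of the transition functions}
For a function $\psi$ on $X$ defined near $F_e(T)$, put
\[
\ct_e(\psi)=\frac1{(\tpi)^n}\int_T\tilde F_e^*(\psi\,\Omega).
\]
Since $\psi\Omega$ is closed, this does not depend on the lift $\tilde F_e$.
Taking a lift that is an orbit in the coordinates $z_\fou$ shows that
$\ct_e(\psi)$ is the constant term of the Laurent expansion of $\psi$ in these
coordinates, for \emph{every} chamber $\fou$ of the cell containing $e$.

For an edge $e$ from $v_-$ to $v_+$ define the transition function
\[
g_e=u_{v_-}^{\xi_e}\big/u_{v_+}^{\xi_e}.
\]
By \eqref{Eqn: wall} and \eqref{Eqn: u at crossing} it has a logarithm near
$F_e(T)$. In the difference of the two terms $L$ belonging to $e$ the sawtooth
cancels, so for suitable branches
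\begin{equation}
\label{Eqn: jump}
L(u_{v_-}\circ\tilde F_e,\xi_e)-L(u_{v_+}\circ\tilde F_e,\xi_e)
=(\tpi)^n\ct_e(\log g_e).
\end{equation}

\begin{lemma}
\label{Lem: constant terms}
Modulo $\tpi\,\ZZ$ we have
$\sum_e\ct_e(\log g_e)\equiv\shR(\beta_\trop)+\log\langle s,\beta_\trop\rangle$.
\end{lemma}

\begin{proof}
The logarithm of a wall function \eqref{Eqn: wall} is a linear combination of
positive powers of $z_\fou^{m_\fop}$, so its constant term vanishes. Hence
$\ct_e(\log g_e)$ does not depend on the chambers chosen at the ends of $e$, and
it is zero if neither end is a crossing. For the edges $e,e'$ at a crossing $v$
we may use the chambers adjacent to the slab. Then \eqref{Eqn: u at crossing}
gives
\[
g_e=s_{\sigma\ul\rho}(\xi_e)^{-1},\qquad
g_{e'}=s_{\sigma'\ul\rho}(\xi_{e'})\,(y^{-m_v}f_\fob)^{d_v}.
\]
Each $y^m$ is a constant multiple of $z_{\fou'}^m$, so
$\ct_{e'}\big(\log(y^{-m_v}f_\fob)\big)=\shR(y^{-m_v}f_\fob,v)$. Now sum over
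the crossings.
\end{proof}

\subsection{Integration at finite order}
\label{Par: finite order}

\begin{construction}
\label{Constr: period}
(Finite order periods.) A \emph{neck chart} is a strict open embedding over $R$
of the log space $\{\hat z\hat w=t^\kappa\}\times\hat V$ into $X$, with $\hat
V\subset\CC^{n-1}$ open and $(\hat z,\hat w)$ in a bidisk. Expanding in powers of
$\hat z$ and $\hat w$, we can write uniquely
\begin{equation}
\label{Eqn: Laurent}
\Omega=\dlog\hat z\wedge\varrho+d\eta,\qquad
\eta=\sum_{r>0}\big(\hat z^r\eta_r+\hat w^r\eta_{-r}\big),
\end{equation}
with $R$-valued holomorphic $(n-1)$-forms $\varrho,\eta_{\pm r}$ on $\hat V$. A
\emph{neck} is a chain $N$ in $\{\hat z\hat w=0\}\times\hat V$ of one of two
kinds:
\begin{enumerate}
\item[(i)] $\iota\times\gamma$, with $\gamma$ an $(n-1)$-cycle and $\iota$ the
broken line from a point $(p,0)$ through the origin to a point $(0,p')$, where
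$pp'\ne0$;
\item[(ii)] $\Sigma\times\gamma$, with $\gamma$ an $(n-2)$-cycle and $\Sigma$ the
sum of two disks about the origin, one in each axis.
\end{enumerate}
Solving $\hat z\hat w=t^\kappa$ for the coordinate that vanishes lifts $\partial
N$ to a cycle $\delta'-\delta$ in $X(R)$. Here the \emph{ends} $\delta$ and
$\delta'$ lie over the $\hat z$-axis and the $\hat w$-axis, respectively. Put
$I(N)=0$ in case (ii), and in case (i) put
\[
I(N)=\int_{\delta'-\delta}\eta+(\kappa\log t-\log pp')\int_\gamma\varrho.
\]

A cycle is \emph{admissible} if it is written as $\beta^\circ+\sum_iN_i$, with
$\beta^\circ$ a chain in the smooth locus of $X_0$ and the $N_i$ necks. Lift
$\beta^\circ$ to a chain $\tilde\beta^\circ$ in $X(R)$ with boundary
$\sum_i(\delta_i-\delta_i')$. The period of the admissible cycle is
\begin{equation}
\label{Eqn: definition}
\int_{\tilde\beta^\circ}\Omega+\sum_iI(N_i)\ \in\ R\oplus R\log t.
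\end{equation}
One defines $\int_\beta\Omega$ as the period of an admissible cycle homologous to
$\beta$ in $X_0\setminus Z$.
\end{construction}

This restates \cite{RS}, Construction~A.3 and Remark~A.4, where a particular lift
$\tilde\beta^\circ$ is used. On each piece of $\beta^\circ$ that lift is constant
in a product chart, which gives the integrals over charts of type~I. The pieces
are joined by linear interpolation, which gives the interpolation terms. The
$I(N_i)$ are the terms for charts of type~II.

\begin{proof}[Proof of Theorem~\ref{Thm: main},(a)]
By Proposition~\ref{Prop: independence}, all choices give the same period modulo
$(\tpi)^n\ZZ$. So it is enough to find one admissible representative of $\beta$
and to compute its period.

Let $v$ be a crossing. The coordinates $z,w,y$ on $W_v$ define a neck chart with
$\varrho=\omega$ and $\eta=0$. For a neck $N$ in this chart, replace $\iota$ by a
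path in $\CC^*$ from $p$ to $1/p'$, or $\Sigma$ by the annulus between the images
of its boundary circles under $z$ and $1/w$. This gives a chain $N^\flat$ in
$M_v$ with
\begin{equation}
\label{Eqn: flat neck}
\partial N^\flat=u_v(\delta')-u_v(\delta),\qquad
I(N)=\int_{N^\flat}\Omega+\kappa_v\log t\int_\delta\omega.
\end{equation}

By the K\"unneth formula for $W_v^+=\CC^*\times V$, there is a sum $N$ of two
necks, one of each kind, whose end $\delta$ is homologous to $\tilde F_e(K_e)$ in
$W_v^+(R)$. The map $u_v$ identifies both $W_v^+(R)$ and $W_v^-(R)$ with $M_v$.
There $u_v(\delta')$ is homologous to $u_v(\delta)$, and $u_v\circ\tilde F_{e'}$
is homotopic to $u_v\circ\tilde F_e$. So $\delta'$ is homologous to $\tilde
F_{e'}(K_{e'})$ in $W_v^-(R)$. Choose chains $c^\pm$ in $W_v^\pm(R)$ with
\[
\partial c^+=\delta-\tilde F_e(K_e),\qquad
\partial c^-=\tilde F_{e'}(K_{e'})-\delta'.
\]
Replace $c_v$ by the sum of $N$ and the projections of $c^\pm$. This has the same
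boundary as $c_v$. Since $W_v$ is homotopy equivalent to an $(n-1)$-torus,
$H_n(W_v,\ZZ)=0$ and the class of $\beta$ does not change. After doing this at
every crossing, $\beta$ is admissible.

At a crossing put $c_v^\flat=u_v(c^+)+N^\flat+u_v(c^-)$. At any other vertex let
$c_v^\flat$ be the image under $u_v$ of a lift of $c_v$ with boundary
$\sum\eps_{e,v}\tilde F_e(K_e)$. In both cases $c_v^\flat$ is a chain in $M_v$
with boundary $\sum\eps_{e,v}(u_v\circ\tilde F_e)(K_e)$. Moreover, $K_e$ is
Poincar\'e dual to $\xi_e$, so at a crossing
\[
\int_\delta\omega=\frac1{\tpi}\int_\alpha\dlog(z^{d_v}y^m)\wedge\omega
=d_v\,(\tpi)^{n-1}.
\]
Hence \eqref{Eqn: definition} and \eqref{Eqn: flat neck} give
\[
\int_\beta\Omega=\sum_v\int_{c_v^\flat}\Omega
+(\tpi)^{n-1}\langle c_1(\varphi),\beta_\trop\rangle\log t.
\]
By \eqref{Eqn: balancing}, Lemma~\ref{Lem: cut} applies to each $c_v^\flat$.
Collecting the resulting terms by edges and using \eqref{Eqn: jump}, we obtain
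\[
\frac1{(\tpi)^{n-1}}\int_\beta\Omega\equiv\sum_e\ct_e(\log g_e)
+\langle c_1(\varphi),\beta_\trop\rangle\log t\quad\mod\tpi\,\ZZ.
\]
Lemma~\ref{Lem: constant terms} now gives \eqref{Eqn: main}.
\end{proof}

\subsection{Integration in an analytic family}
For $t\neq0$ the equation $zw=t^\kappa$ describes an annulus, so
Lemma~\ref{Lem: cut} applies at the crossings without modification. We only have
to lift the charts. For this we use Siu's theorem that a closed Stein subvariety
of a complex space has a Stein open neighborhood \cite{Siu}.

\begin{lemma}
\label{Lem: lift charts}
In the situation of Theorem~\ref{Thm: main},(b), after shrinking $U$ and $\DD$,
the coordinates $z_\fou$ or $z,w,y$ on $W_v$ lift from $X_k^\circ$ to $\shX$ so
as to identify a neighborhood of $c_v$ with
\[
V'\times U\times\DD\qquad\text{or}\qquad
\big\{zw=t^\kappa,\ |z|,|w|<r,\ t\in\DD\big\}\times V'\times U,
\]
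respectively. Here $V'$ is a toric domain in $(\CC^*)^n$ or in $(\CC^*)^{n-1}$.
\end{lemma}

\begin{proof}
The space $W_v$ is Stein and locally closed in $\shX$. By Siu's theorem it has a
basis of Stein neighborhoods, so $H^1(W_v,t^{k+1}\shO_\shX|_{W_v})=0$ by Cartan's
Theorem~B. The lifts of a unit, or of a section of the log structure, form a
torsor under $1+t^{k+1}\shO_\shX$. Along $W_v$ the logarithm identifies this
sheaf with $t^{k+1}\shO_\shX$. Hence all coordinates lift to a neighborhood of
$W_v$. At a crossing, the product of the lifts of $z$ and $w$ is $t^\kappa$ times
a unit congruent to $1$ modulo $t^{k+1}$, and we divide $w$ by this unit.

We obtain a morphism to the model family that is an open embedding on the fiber
over $(a,0)$. Since $\shX$ is flat, the morphism is a local isomorphism along
this fiber, and hence an open embedding near any compact subset of it. Take for
this subset the closure of the central fiber of a model as in the statement, with
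$V'$ relatively compact and with $V'$, $r$ large enough for it to contain $c_v$.
Then shrink $U$ and $\DD$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm: main},(b)]
We shrink $U$ and $\DD$ as needed. Define $\tilde u_v^\xi$ and $\tilde g_e$ as
before, using the lifted coordinates. Near $F_e(T)\subset\shX$, the unit $\tilde
g_e$ has a logarithm that reduces to $\log g_e$ modulo $t^{k+1}$. Extend $F_e$ to
maps $F_{e,\lambda}$ into the fibers, constant in the chart of an endpoint of $e$
that is not a crossing.

The decomposition \eqref{Eqn: decomposition} deforms along with $\beta$, and each
piece stays in its chart. The cut over $x_e$ stays uniformly close to
$F_{e,\lambda}(K_e)$. Join the two by a short cylinder, added to one adjacent
piece and subtracted from the other. Then $\beta_\lambda=\sum_vc_{v,\lambda}$
with $\partial c_{v,\lambda}=\sum\eps_{e,v}F_{e,\lambda}(K_e)$.

Now let $\lambda$ be a point of $U\times(\DD\setminus\RR_{\le0})$. If $U$ is not
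reduced, we let $\lambda$ be an $R$-valued point for any $R$ as in
\S\ref{Par: R-points}, and lift the chains. The fiber over $\lambda$ of each
chart is a toric domain. At a crossing it is given by $|t|^\kappa/r<|z|<r$ and
$y\in V'$. Its monomial $z^dy^m$ equals $\tilde u_v^\xi$ on the incoming side and
$t^{\kappa d}\,\tilde u_v^\xi$ on the outgoing side. The $F_{e,\lambda}$ are tori
in these domains, because the homotopy class of $\tilde u_v^\xi\circ
F_{e,\lambda}$ is the same as for $\lambda=(a,0)$.

Apply Lemma~\ref{Lem: cut} to $\tilde\Omega$ and each $c_{v,\lambda}$, and
collect terms by edges. This gives the exact formula
\begin{equation}
\label{Eqn: exact}
\tpi\int_{\beta_\lambda}\tilde\Omega
=\sum_e\int_TF_{e,\lambda}^*\big(\log\tilde g_e\cdot\tilde\Omega\big)
+\sum_v\big(\kappa_vd_v\log t+\tpi\,n_v\big)\int_{\alpha_v}\tilde\Omega.
\end{equation}
Here $\alpha_v$ is the vanishing cycle $F_{e,\lambda}(T)$ for any $e\ni v$, and
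$\kappa_vd_v$ is read as $0$ if $v$ is not a crossing. The integers $n_v$ come
from the congruence in the lemma. They depend continuously on $\lambda$ and so
are constant.

Each integral on the right of \eqref{Eqn: exact} is taken over a fixed torus in a
product chart. It is therefore holomorphic on all of $U\times\DD$. Modulo
$t^{k+1}$, the integrals in the first sum are $(\tpi)^n\ct_e(\log g_e)$ and those
in the second are $(\tpi)^n$. Together with Lemma~\ref{Lem: constant terms} and
part (a), this proves the assertions on $\tilde g$ and $\tilde h$. If
$\int_{\alpha_v}\tilde\Omega=(\tpi)^n$ for all $v$, divide \eqref{Eqn: exact} by
$(\tpi)^n$ and exponentiate to get the last assertion.
\end{proof}

\begin{remark}
The proof uses only the decomposition \eqref{Eqn: decomposition}. So it also
applies to the admissible representative from \S\ref{Par: finite order}, for
which a continuous extension is easy to write down. In the lifted charts, deform
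the necks to paths and annuli on $zw=t^\kappa$, keep the other chains constant in
product coordinates, and close the gaps by short cylinders.
\end{remark}

%==================================================================
\appendix
\section{Independence of choices at finite order}
\label{Sect: appendix}

Construction~\ref{Constr: period} allows arbitrary neck charts and arbitrary
admissible representatives. We show here that they all give the same period. The
point is that \eqref{Eqn: flat neck} holds in every neck chart. Congruences are
modulo $(\tpi)^n\ZZ$.

For each $\rho$ fix a slab in $\rho$, with coordinates $z,w,y$. Let $W_\rho
\subset X_0$ be the part of its chart where $f_\fob\neq0$. This is a neighborhood
of $X_\rho\setminus Z$, for $X_\rho$ the corresponding component of the double
locus. Let $W_\rho^+=\{z\ne0\}$ and $W_\rho^-=\{w\neq0\}$ be its smooth parts,
and let $G\simeq(R^\times)^n$ be the component of $X(R)$ with coordinates
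$(z,y)$. By \eqref{Eqn: omega}, the map
\[
j=(1/w,y):W_\rho^-(R)\lra G
\]
preserves $\Omega$ and $\omega$.

The branch of $\log pp'$ does not matter, because $\tpi\int_\gamma\varrho$ is the
period of $\Omega$ over a cycle $S^1\times\gamma$ in $X(R)$. By
\eqref{Eqn: Laurent} and Stokes' theorem, splitting a neck into a shorter neck
and a chain in the smooth locus does not change \eqref{Eqn: definition}. Neither
does interchanging $\hat z$ and $\hat w$. We may therefore shorten necks and
shrink their charts at will. In particular, we assume that each neck chart lies
in some $W_\rho$, with the $\hat z$-axis on the side of $W_\rho^+$.

\begin{lemma}
\label{Lem: any neck}
For every sufficiently short neck $N$ in such a chart there is a chain $N^\flat$
in $G$ with
\[
\partial N^\flat=j(\delta')-\delta,\qquad
I(N)\equiv\int_{N^\flat}\Omega+\kappa\log t\int_{\delta'}\omega.
\]
\end{lemma}

\begin{proof}
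Since the chart is strict, it has the same exponent $\kappa$ as the slab, and
$z=u\hat z$, $w=\hat w/u$ for a unit $u$. Use the power series of $u$ and of the
$y_i$ to extend them to $R$-valued holomorphic units on the product of $\hat V$
with a small bidisk. We now replace $t^\kappa$ by a complex variable $q$.

For small $q$, move the ends of $N$ to $\hat z\hat w=q$ by solving for the
coordinate that vanishes. Map the first end to $G$ by $(u\hat z,y)$ and the
second by $(u/\hat w,y)$. The resulting cycles $\delta_q,\delta_q'$ depend
holomorphically on $q$, also at $q=0$. The same holds for the forms
$\varrho_q,\eta_q$ in the expansion \eqref{Eqn: Laurent} of the pull-back of
$\Omega$ by $(u\hat z,y)$ to $\hat z\hat w=q$. Substituting the nilpotent element
$t^\kappa$ for $q$ in the Taylor series gives back $\delta$, $j(\delta')$,
$\varrho$ and $\eta$.

For $q\ne0$, the neck deforms to a chain $N_q$ on $\hat z\hat w=q$. The line
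$\iota$ becomes a path from $\hat z=p$ to $\hat z=q/p'$, chosen according to the
branches of $\log q$ and $\log pp'$, and $\Sigma$ becomes an annulus. The image
of $N_q$ under $(u\hat z,y)$ has boundary $q\cdot\delta_q'-\delta_q$, where $q$
acts on $G$ by scaling $z$. Scaling from $\delta_q'$ to $q\cdot\delta_q'$ sweeps
out a chain over which $\Omega$ has integral $\log q\int_{\delta'_q}\omega$.

In particular, $\delta_q$ and $\delta_q'$ are homologous, and hence so are
$\delta_0$ and $\delta_0'$. Choose a chain with boundary $\delta_0'-\delta_0$ and
attach the tracks of $\delta_{\tau q}$ and $\delta'_{\tau q}$ for $\tau\in[0,1]$.
This gives a chain $N_q^\flat$ with boundary $\delta_q'-\delta_q$ that depends
holomorphically on $q$. The image of $N_q$, minus the swept chain, minus
$N_q^\flat$, is a cycle in $G$. Therefore
\[
\int_{\partial N_q}\eta_q+(\log q-\log pp')\int_\gamma\varrho_q
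-\log q\int_{\delta_q'}\omega-\int_{N_q^\flat}\Omega\ \in\ (\tpi)^n\ZZ,
\]
where the first two terms are absent for a neck of kind (ii).

This expression has the form $P(q)\log q+Q(q)$ with $P,Q$ holomorphic at $0$. Its
values lie in a discrete set, so it is constant on a slit disk. As $\log q$ is
not meromorphic at $0$, it follows that $P=0$ and that $Q$ is a constant in
$(\tpi)^n\ZZ$. Substituting $q=t^\kappa$ in $P$, $Q$ and $N_q^\flat$ proves the
lemma.
\end{proof}

\begin{proposition}
\label{Prop: independence}
Modulo $(\tpi)^n\ZZ$, the period \eqref{Eqn: definition} of an admissible cycle
depends only on its class in $H_n(X_0\setminus Z,\ZZ)$.
\end{proposition}

\begin{proof}
A difference of admissible cycles is admissible, so assume that $\beta^\circ+
\sum_iN_i$ is homologous to zero. Let $\delta'_\rho$ be the sum of the ends
$\delta_i'$ of the necks through $X_\rho$. Consider the Mayer-Vietoris boundary
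map for the covering of $X_0\setminus Z$ by $W_\rho$ and the complement of
$X_\rho$. Its component in $H_{n-1}(W_\rho^-,\ZZ)$ sends our cycle to
$\pm\delta'_\rho$. Hence $\delta'_\rho=\partial C_\rho$ for a chain $C_\rho$ in
$W_\rho^-(R)$.

It follows that $\int_{\delta'_\rho}\omega=0$, so the logarithmic terms in
Lemma~\ref{Lem: any neck} cancel. Since $j$ preserves $\Omega$, the period is
congruent to the integral of $\Omega$ over
\[
\tilde\beta^\circ+\sum_iN_i^\flat+\sum_\rho\big(C_\rho-j(C_\rho)\big).
\]
This chain is a cycle in $X(R)$, so the integral lies in $(\tpi)^n\ZZ$.
\end{proof}

%==================================================================
\end{document}
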